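\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}

\title{Monge-Amp\`ere operators, valuations, and division algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\OO{\mathbb{O}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Ome{\Omega}
\def\pt{\partial}
\def\ca{{\cal A}}\def\cd{{\cal D}}\def\ch{{\cal H}}\def\cj{{\cal J}}
\def\cl{{\cal L}}\def\cm{{\cal M}}\def\cx{{\cal X}}
\def\tr{\operatorname{tr}}
\def\inte{\operatorname{int}}
\renewcommand{\qedsymbol}{Q.E.D.}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
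\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The Monge-Amp\`ere measure of a convex function has complex, quaternionic and, in two variables, octonionic counterparts, and each of them produces continuous valuations. We prove that this list is complete. Consider the functions on $\RR^n$ which are subharmonic along an arbitrary compact family of $p$-planes; every calibration gives such a class. If they admit a local, weakly continuous Monge-Amp\`ere measure other than the Laplacian, then $\RR^n$ is $\RR^r,\CC^r,\HH^r$ or $\OO^2$, and the planes are the lines over this algebra. Neither a symmetry group nor a formula for the operator is assumed. We also settle a question of Alesker on octonionic determinants. On $\OO^m$, $m\geq 3$, no determinant of the octonionic Hessian is weakly continuous. The cubic determinant of the Albert algebra does give a Monge-Amp\`ere operator on $\RR\oplus\OO^2$. It cannot give one in more than $17$ real variables, and in $17$ variables this example is unique.
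\end{abstract}

\section{Introduction.}\label{S:intro}
Our aim is to find all the geometries which carry a Monge-Amp\`ere operator. The answer is Theorem \ref{T:main}.

A map $\Phi$ on a class of functions is a valuation if
$$\Phi(\max\{f,g\})+\Phi(\min\{f,g\})=\Phi(f)+\Phi(g)$$
whenever the four functions lie in the class. Following Alesker \cite{alesker}, write $VConv(\RR^n)$ for the space of real valued valuations on convex functions on $\RR^n$ which are continuous under locally uniform convergence and do not change when a linear functional is added. In \cite{alesker} elements of this space are built from four operators: the real, complex and quaternionic Monge-Amp\`ere operators, and an octonionic one in two variables. Each operator extends to a weakly continuous, measure valued valuation on the corresponding continuous plurisubharmonic functions. Continuity is due to Alexandrov \cite{alexandrov} in the real case and to Chern-Levine-Nirenberg and Bedford-Taylor \cite{cln,bt} in the complex case, and the valuation property is due to B{\l}ocki \cite{blocki}. The other two theories were created by Alesker \cite{al-quat,al-val,al-oct}.

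Whether the list continues has been unclear. In Section 3.3 of \cite{alesker} it is suggested that a suitable octonionic determinant probably exists in size 3, and larger sizes are left open. In another direction, Harvey and Lawson \cite{hl-cal,hl-geom} showed that a large part of pluripotential theory survives for every compact family of planes, in particular for every calibration. For Lagrangian planes they also found a polynomial operator of Monge-Amp\`ere type \cite{hl-lag}. Knoerr's structure theorems \cite{kn-ma,kn-pws} describe local operators and smooth valuations on convex functions. They do not decide which of the larger classes of functions have a Monge-Amp\`ere measure of their own.

We need three definitions. Let $\ch_n(\RR)$ be the space of real symmetric $n\times n$ matrices with the scalar product $\langle A,M\rangle=\tr AM$. Put $\Delta_Mu=\langle M,D^2u\rangle$.

\begin{definition}[cf. \cite{hl-geom}]
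A \emph{subequation} is a closed convex cone $F\subsetneq\ch_n(\RR)$ containing all positive semi-definite matrices. Its dual cone $F^*$ consists of positive semi-definite matrices. A continuous function $u$ on an open set is \emph{$F$-plurisubharmonic} ($F$-psh) if $\Delta_Mu\geq0$ as a distribution for all $M\in F^*$.
\end{definition}

\begin{definition}
A \emph{system of $p$-planes}, $p\geq1$, is a compact set $\cm\subset\ch_n(\RR)$ of positive semi-definite matrices of rank $p$ whose ranges span $\RR^n$. It defines the subequation $F_\cm=\{A|\,\langle A,M\rangle\geq0\ \forall M\in\cm\}$.
\end{definition}

Here $\Delta_M$ is the Laplacian along the range of $M$ for some Euclidean metric on this range, and the metric may vary with the plane. The geometric theories of \cite{hl-cal,hl-geom} are those in which $\cm$ consists of orthogonal projections.

\begin{example}\label{E:standard}
For $\KK=\RR,\CC,\HH$ the \emph{standard system} on $\KK^r$ consists of the orthogonal projections onto the lines $v\KK$. The standard system on $\OO^2$ consists of the orthogonal projections onto the octonionic lines $\{(x,\mu x)|\,x\in\OO\}$, $\mu\in\OO$, and $\{(0,x)|\,x\in\OO\}$. They define convex functions and complex, quaternionic and octonionic plurisubharmonic functions.
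\end{example}

\begin{definition}\label{D:MA}
A \emph{Monge-Amp\`ere operator} for $F$ assigns to each $F$-psh function $u$ on an open set $\Ome\subset\RR^n$ a non-negative Radon measure $MA(u)$ on $\Ome$, so that:

(i) $MA$ commutes with translations and with restriction to open subsets, and does not change when an affine function is added to $u$;

(ii) if $u_l\to u$ locally uniformly then $MA(u_l)\to MA(u)$ weakly;

(iii) for $Q_A(x)=\frac12\langle Ax,x\rangle$, the measure $MA(Q_A)$ vanishes for all $A\in\pt F$, but not for all $A\in F$.
\end{definition}

For $F=F_\cm$ the condition $A\in\pt F$ says that the $F$-psh function $Q_A$ is harmonic along one of the planes. Thus (iii) ties the operator to the homogeneous equation of the theory. We will see that the valuation property follows from (i)-(iii).

\begin{theorem}\label{T:main}
Let $\cm$ be a system of $p$-planes in $\RR^n$. Then $F_\cm$ has a Monge-Amp\`ere operator if and only if, after a linear change of coordinates and a rescaling of each element, $\cm$ is one of the following:

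(a) $\{I_n\}$;

(b) the standard system on $\RR^r$, $\CC^r$ or $\HH^r$, $r\geq2$;

(c) the standard system on $\OO^2$.

\noindent The operator is then unique up to a positive factor. It is the Laplacian in case (a), and the real, complex, quaternionic or octonionic Monge-Amp\`ere operator otherwise.
\end{theorem}

\begin{corollary}
If the ranges of two non-proportional elements of $\cm$ have a common non-zero vector, then $F_\cm$ has no Monge-Amp\`ere operator. This applies to associative, coassociative and Cayley planes, to special Lagrangian planes in $\CC^m$ for $m\geq3$, to Lagrangian planes in $\CC^m$ for $m\geq2$, and to the set of all $p$-planes for $1<p<n$.
\end{corollary}

Our second result concerns the octonions. For $\KK=\RR,\CC,\HH,\OO$ let $\ch_m(\KK)$ be the space of Hermitian $m\times m$ matrices. Up to normalization and conjugation conventions, the Hessian $Hess_\KK f$ of a function on $\KK^m$ is the image of $D^2f$ under the linear map sending $\xi\xi^T$ to $\xi\xi^*=(\xi_a\bar\xi_b)$ for $\xi\in\KK^m$. The same formula with $\xi\in\RR\oplus\OO^2\subset\OO^3$ defines a Hessian $Hess_0f$ on $\RR^{17}$ with values in the Albert algebra $\ca=\ch_3(\OO)$. Let $\det$ be the cubic determinant on $\ca$, and $\ca_+$ the cone of positive semi-definite elements.

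\begin{theorem}\label{T:oct}
(1) The expression $\det Hess_0u$ extends to a Monge-Amp\`ere operator on $\RR\oplus\OO^2$ for the subequation $\{Hess_0\in\ca_+\}$.

(2) Let $m\geq3$. Let $D$ be any continuous function on $\ch_m(\OO)$ which equals the usual determinant on real diagonal matrices. Let $B\in C_c(\OO^m)$, $\int B\neq0$. Then $f\mapsto\int B\cdot D(Hess_\OO f)\,dx$ is not continuous under locally uniform convergence of smooth convex functions. In particular it does not extend to an element of $VConv(\OO^m)$.

(3) Let $H\colon\ch_n(\RR)\to\ca$ be a linear map such that $H(I_n)$ is positive definite and $H(\xi\xi^T)\in\ca_+\backslash\{0\}$ for $\xi\ne0$. Assume that $f\mapsto\int B\det H(D^2f)\,dx$ is continuous on smooth convex functions for some $B\in C_c(\RR^n)$ with $\int B\neq0$. Then $n\leq17$. If $n=17$, then $H(D^2f)=Hess_0f$ after a linear change of variables and an automorphism of $\ca$.
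\end{theorem}

We do not classify Monge-Amp\`ere operators for arbitrary subequations. The Hessian measures \cite{tw} give further examples, and the operator in (1) shows that compactness of $\cm$ cannot be dropped from Theorem \ref{T:main} (Remark \ref{R:sharp}).

Here is an outline of the proof, which occupies Section \ref{S:proof}. Weak continuity forces the operator to be a polynomial in $D^2u$ which is affine in rank one directions. This mechanism is classical \cite{bco}; for local valuations on convex functions see \cite{kn-ma}. The key observation is that the derivative of this polynomial in a rank one direction is again a Monge-Amp\`ere operator, for a face of the dual cone. This resembles contraction of multi-affine polynomials with the half-plane property \cite{cosw}. It reduces the degree to two, where we meet a quadratic map between spheres (cf. \cite{yiu}) and show that it is a Hopf fibration. In higher degree the planes then form a normal spread, which we coordinatize by a division algebra in the classical manner (cf. \cite{bc}). Theorem \ref{T:oct} is proved in Section \ref{S:oct}.

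\section{Proof of the main result.}\label{S:proof}

\underline{Step 1.} For $\xi\in\RR^n$ write $\xi^2=\xi\xi^T$, and let $\pt_\xi$ be the derivative on $\ch_n(\RR)$ in the direction $\xi^2$. A polynomial $N$ on $\ch_n(\RR)$ is a \emph{null Lagrangian} if $\pt_\xi\pt_\xi N=0$ for all $\xi$, that is, if $N$ is affine on all lines $A+\RR\xi^2$. The next lemma is a local form of a result of \cite{bco}.

\begin{lemma}\label{L:null}
Let $O\subset\ch_n(\RR)$ be open and convex, $N\colon O\to\RR$ continuous, and $B\in C_c(\RR^n)$ with $\int B\ne0$. Assume that $u\mapsto\int B\,N(D^2u)dx$ is continuous under locally uniform convergence of smooth functions with Hessian in $O$. Then $N$ is the restriction of a null Lagrangian.
\end{lemma}
\begin{proof}
Let $A+s\xi^2,A+t\xi^2\in O$ with $s<0<t$. Take a smooth $1$-periodic function $\varphi$ with $s\leq\varphi''\leq t$. The functions $Q_A(x)+l^{-2}\varphi(l\langle x,\xi\rangle)$ converge uniformly to $Q_A$, so $N(A)=\int_0^1N(A+\varphi''(y)\xi^2)dy$. Letting $\varphi''$ tend to a function with only the values $s,t$, we see that $N$ is affine on rank one segments in $O$. In a basis of $\ch_n(\RR)$ consisting of matrices $\xi^2$, the function $N$ is locally affine in each coordinate. Hence it is locally a polynomial, and $O$ is connected.
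\end{proof}

\underline{Step 2.} Let $MA$ be a Monge-Amp\`ere operator for $F$. By (i) the measure $MA(Q_A)$ is translation invariant, so $MA(Q_A)=N(A)dx$. By (ii) the function $N$ is continuous on $F$.

\begin{lemma}\label{L:symbol}
If $u$ is smooth and $D^2u\in\inte F$ everywhere, then $MA(u)=N(D^2u)dx$.
\end{lemma}
\begin{proof}
Fix $0<\delta<1$ and $\chi\in C^\infty_c((-1,1)^n)$ equal to $1$ on $(\delta-1,1-\delta)^n$. For $y\in2\eps\ZZ^n$ put $\chi_y(x)=\chi((x-y)/\eps)$, and let $C_y$ be the open cube with center $y$ and side $2(1-\delta)\eps$. Let $T_y$ be the Taylor polynomial of $u$ of order two at $y$.

On a relatively compact open subset of the domain, $u_\eps=u+\sum_y\chi_y(T_y-u)$ tends to $u$ in $C^2$. So $u_\eps$ is $F$-psh for small $\eps$. On $C_y$ we have $MA(u_\eps)=N(D^2u(y))dx$. Non-negativity and (ii) give $MA(u)\geq(1-\delta)^nN(D^2u)dx$.

For the opposite bound consider a point of the domain, which we may take to be $0$. The functions $v_\eps(x)=T_0(x)+\sum_y\chi_y(x)(u-T_0)(x-y)$ tend to $T_0$ in $C^2$. On $C_y$ the function $v_\eps(x)-u(x-y)$ is affine, so $MA(v_\eps)(C_y)=MA(u)(C_0)$. Hence
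$$\limsup_{\eps\to0}\,(2\eps)^{-n}MA(u)(C_0)\leq N(D^2u(0)).$$
Thus the upper density of $MA(u)$ is at most $(1-\delta)^{-n}N(D^2u)$ at every point. The differentiation theorem for measures gives $MA(u)\leq(1-\delta)^{-n}N(D^2u)dx$. Let $\delta\to0$.
\end{proof}

By Lemma \ref{L:null} and (iii), $N$ is a non-zero null Lagrangian vanishing on $\pt F$. Every $F$-psh function is locally a uniform limit of functions as in Lemma \ref{L:symbol}: mollify and add $\eps|x|^2$. So $N$ determines $MA$.

\medskip
\underline{Step 3.} Let $V(F)\neq0$ be the span of the ranges of the elements of $F^*$. Then $-\xi^2\in F$ if and only if $\xi\perp V(F)$.

\begin{lemma}\label{L:unique}
Let $N\neq0$ be a null Lagrangian vanishing on $\pt F$. Then $N$ has no zeros in $\inte F$ and is determined by $F$ up to a factor. It is homogeneous, and invariant under translations by $F\cap-F$. If $N>0$ on $\inte F$, then $\pt_\xi N>0$ on $\inte F$ for all $\xi\not\perp V(F)$.
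\end{lemma}
\begin{proof}
Let $A\in\inte F$ and $\xi\not\perp V(F)$. The line $A+t\xi^2$ meets $\inte F$ in a half-line $t>-\tau$, where $\tau=\tau_\xi(A)>0$. Since $N$ is affine on this line and vanishes at $t=-\tau$,
\begin{equation}\label{E:tau}
N(A)=\tau_\xi(A)\,\pt_\xi N(A).
\end{equation}
Such matrices $\xi^2$ contain a basis of $\ch_n(\RR)$. If $N(A)=0$, then $N$ vanishes on all the corresponding lines through $A$. Iterating, $N$ vanishes near $A$, which is impossible. Now (\ref{E:tau}) shows that $d\log|N|$ on $\inte F$ is determined by $F$. Homogeneity and invariance follow by applying this uniqueness to $N(sA)$, $s>0$, and to $N(A+E)$, $E\in F\cap-F$.
\end{proof}

When such an $N$ exists we normalize it to be positive on $\inte F$, and call its degree the \emph{degree of $F$}. Degree one means that $F$ is a half-space.

\medskip
\underline{Step 4.} We now prove a converse, by the integration by parts used in \cite{cln,tw}. It contains the continuity theorems and the valuation identities quoted in the introduction.

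\begin{lemma}\label{L:ext}
Let $N$ be a homogeneous null Lagrangian with $N\geq0$ on $F$. Then $u\mapsto N(D^2u)dx$ extends from $C^2$-smooth to all $F$-psh functions so that (i) and (ii) hold. The extension is a valuation.
\end{lemma}
\begin{proof}
We may assume that $k=\deg N\geq1$. Let $N'\in\ch_n(\RR)$ be the gradient of $N$. For $A\in F$ the affine function $t\mapsto N(A+t\xi^2)$ is non-negative for $t\geq0$, so $\pt_\xi N\geq0$ on $F$. Hence $N'$ is positive semi-definite on $F$, and $\tr N'$ satisfies the assumptions of the lemma with degree $k-1$.

Differentiating $\pt_\xi\pt_\xi N=0$ in $\xi$ gives $(\pt_\xi N')\xi=0$. Every symmetric $3$-tensor is a combination of tensors $\xi\otimes\xi\otimes\xi$. Therefore the rows of $N'(D^2u)$ are divergence free for smooth $u$. For smooth $F$-psh functions $u,v$, with $u_t=tu+(1-t)v$, and for $B\in C_c^\infty$, we obtain
$$\int B\,\big(N(D^2u)-N(D^2v)\big)dx=\int_0^1\!\!\int(u-v)\langle N'(D^2u_t),D^2B\rangle\,dx\,dt.$$
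Let $K$ be the support of $B$. The right hand side is at most
$$C_B\sup_K|u-v|\int_0^1\!\!\int_K\tr N'(D^2u_t)\,dx\,dt$$
in absolute value. Take $v=0$ and use induction on $k$. This bounds the mass of $N(D^2u)dx$ on a compact set in terms of $\sup|u|$ on a neighborhood of it. The same bound for $\tr N'$ shows that $\int B\,N(D^2u)dx$ is Lipschitz in $u$ on uniformly bounded sets. Mollification now gives an extension $\Psi$ satisfying (i) and (ii).

The maximum of two $F$-psh functions is $F$-psh, as one sees from the regularized maximum. Suppose that $u$, $v$ and $w=\min\{u,v\}$ are $F$-psh. Put $u_\eps=\max\{w,u-\eps\}$, $v_\eps=\max\{w,v-\eps\}$ and $m_\eps=\max\{u_\eps,v_\eps\}$. On the open set $\{u-v<\eps\}$ we have $u_\eps=w$ and $m_\eps=v_\eps$. On $\{v-u<\eps\}$ we have $v_\eps=w$ and $m_\eps=u_\eps$. These two sets cover the domain, so $\Psi(m_\eps)+\Psi(w)=\Psi(u_\eps)+\Psi(v_\eps)$. Let $\eps\to0$.
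\end{proof}

Steps 2-4 prove the following criterion.

\begin{theorem}\label{T:crit}
A subequation $F$ has a Monge-Amp\`ere operator if and only if a non-zero null Lagrangian $N$ vanishes on $\pt F$. The operator is then unique up to a positive factor, is given by $N(D^2u)dx$ on $C^2$-smooth functions, and is a valuation.
\end{theorem}

For a standard system, the trace of $A$ along the line through $v$ is a positive multiple of $v^*Hess_\KK(Q_A)v$. It suffices to check this for $A=\xi^2$; for $\KK=\OO$ take $v=(1,\mu)$ or $(0,1)$. So $F_\cm=\{Hess_\KK\geq0\}$. The determinant (the Moore determinant for $\HH$ and $\OO$) vanishes on the boundary of the positive cone and is affine in the rank one directions $\xi\xi^*$. Thus Theorem \ref{T:crit} gives the ``if'' part of Theorem \ref{T:main}, case (a) being obvious, and the uniqueness statement.

\medskip
\underline{Step 5.} For $\xi\not\perp V(F)$ call $F_\xi=\overline{F+\RR\xi^2}$ the \emph{contraction} of $F$ by $\xi$. Its dual cone is the face
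$$F_\xi^*=\{M\in F^*|\,M\xi=0\}.$$
In particular $V(F_\xi)\subset V(F)\cap\xi^\perp\subsetneq V(F)$.

\begin{lemma}\label{L:contr}
If $F$ has a Monge-Amp\`ere operator and degree $r\geq2$, then $F_\xi$ is a subequation which has a Monge-Amp\`ere operator and degree $r-1$.
\end{lemma}
\begin{proof}
The null Lagrangian $\pt_\xi N$ is constant in the direction $\xi^2$. By Lemma \ref{L:unique} it is positive on $\inte F+\RR\xi^2=\inte F_\xi$. It vanishes at $0$, so $F_\xi\neq\ch_n(\RR)$.

Suppose that $\pt_\xi N(A)>0$ at some $A\in\pt F_\xi$. Choose $t$ with $N(A+t\xi^2)>0$, and choose $A_l\in\inte F_\xi$ tending to $A$. The line $A_l+\RR\xi^2$ meets $\inte F$ exactly in the half-line on which $N>0$. Hence $A_l+t\xi^2\in F$ for large $l$, and so $A+t\xi^2\in F$. Since $N$ does not vanish at this point, it lies in $\inte F$. Then $A\in\inte F_\xi$, a contradiction. So $\pt_\xi N=0$ on $\pt F_\xi$.
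\end{proof}

\underline{Step 6.} We treat degree two. Call a non-zero element of an extreme ray of $F^*$ \emph{extreme}, and call its range a \emph{leaf}. A \emph{similarity} is a scalar multiple, possibly zero, of a linear isometry.

\begin{lemma}\label{L:two}
Let $F$ have a Monge-Amp\`ere operator and degree two, and let all extreme elements of $F^*$ have rank $p$. Then:

(1) $\dim V(F)=2p$, and each non-zero vector of $V(F)$ lies in the range of exactly one extreme ray.

(2) Let $M_1,M_2$ be non-proportional extreme elements with ranges $W_1,W_2$. Choose coordinates in which they are the orthogonal projections onto $W_1,W_2$, with $W_1\perp W_2$. Then there is a $p$-dimensional linear space $\cd$ of similarities $W_1\to W_2$ such that the leaves are $W_2$ and the graphs of the elements of $\cd$. The extreme elements are the positive multiples of the orthogonal projections onto the leaves.
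\end{lemma}
\begin{proof}
Put $E=F\cap-F$. By Lemma \ref{L:unique}, $N$ is a quadratic form on $\ch_n(\RR)/E$. This space has dimension $d+2\geq2$, since $F$ is not a half-space. Let $A\in\inte F$, and let $Y\notin E$ be $N$-orthogonal to $A$. The line $A+tY$ meets $\pt F$, so $N(A)+t^2N(Y)$ has a zero, and $N(Y)<0$. Thus $N$ is Lorentzian, and $F/E$ and $F^*$ are Lorentz cones.

Both $F$ and $N$ depend only on the restriction of a quadratic form to $V(F)$. So we may assume that $V(F)=\RR^n$. For any non-proportional extreme $M_1,M_2$, the sum $M_1+M_2$ lies in the relative interior of $F^*$ and is therefore positive definite. Choose coordinates in which it is $I$. Taking $I$ as the axis of the cone, we can write
$$F^*=\{tI+P(y)|\,y\in\RR^{d+1},\ t\geq|y|\}$$
with $P$ linear. Then $M_1=\frac12(I+P(y_0))$ and $M_2=\frac12(I-P(y_0))$ for a unit vector $y_0$. Define $h(A)\in\RR^{d+1}$ by $\langle h(A),y\rangle=\langle A,P(y)\rangle$. Then $N(A)$ is proportional to $(\tr A)^2-|h(A)|^2$.

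For $y\in S^d$ put $U_y=\ker(I-P(y))$. All these spaces have the same dimension $f=n-p$. Let $\xi$ be a unit vector. The function $N(t\xi^2)=t^2N(\xi^2)$ is affine in $t$, so $N(\xi^2)=0$, that is, $|h(\xi^2)|=1$. Since $P(y)\leq I$,
$$\xi\in U_y\iff\langle P(y)\xi,\xi\rangle=1\iff y=h(\xi^2).$$
So $\xi$ lies in exactly one $U_y$. The spaces $U_y$ form a vector bundle over $S^d$. Its unit sphere bundle maps continuously and bijectively, hence homeomorphically, onto $S^{n-1}$. Comparing dimensions gives $d=n-f=p$. Now remove one fiber. The rest of the sphere bundle is $\RR^d\times S^{f-1}$, while $S^{n-1}\backslash U_y$ is homotopy equivalent to $S^{p-1}$. Hence $f=p$ and $n=2p$.

It follows that $\RR^n=U_y\oplus U_{-y}$. So $P(y)^2=I$ for $y\in S^d$, and $\frac12(I+P(y))$ is the orthogonal projection onto $U_y$. This proves (1), and shows that our coordinates are those of (2), with $W_1=U_{y_0}$ and $W_2=U_{-y_0}$. By polarization, $P(y)P(z)+P(z)P(y)=2\langle y,z\rangle I$. For $z\perp y_0$ the map $P(z)$ therefore interchanges $W_1$ and $W_2$ and multiplies lengths by $|z|$. Put $\cd=\{P(z)|_{W_1}|\,z\perp y_0\}$. If $z\perp y_0$ is a unit vector and $y=y_0\cos2\theta+z\sin2\theta$ with $0\leq\theta<\pi/2$, then $P(y)$ fixes $x+\tan\theta\,P(z)x$ for all $x\in W_1$. So $U_y$ is the graph of $\tan\theta\,P(z)|_{W_1}$.
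\end{proof}

\underline{Step 7.} From now on let $F=F_\cm$ have a Monge-Amp\`ere operator and degree $r$. Since $\cm$ is compact, $F^*$ is the convex cone generated by $\cm$. So all extreme elements are multiples of elements of $\cm$ and have rank $p$. The same holds for every iterated contraction $F'$, because $F'^*$ is a face of $F^*$. Note that $F'^*$ consists of all $M\in F^*$ with range in $V(F')$.

If $r=1$, then $F^*$ is a ray and we are in case (a). If $r=2$, the evaluation map $\cd\times W_1\to W_2$ of Lemma \ref{L:two} is a bilinear map of $p$-dimensional Euclidean spaces which multiplies norms. By Hurwitz's theorem \cite{shapiro}, every such map becomes the multiplication of $\KK=\RR,\CC,\HH$ or $\OO$ after suitable isometries of the three spaces. So the extreme rays of $F^*$ are spanned by the standard system on $\KK^2$.

Assume now that $r\geq3$. Each contraction lowers $\dim V$, and in degree two this dimension is $2p$. Hence $\dim V(F')>2p$ for every iterated contraction $F'$ of degree at least three. In particular $n>2p$.

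\begin{claim}\label{C:pair}
Any two extreme elements $M_1,M_2$ of $F^*$ belong to $F'^*$ for some iterated contraction $F'$ of degree two.
\end{claim}
Indeed, as long as the degree is at least three, there is a non-zero $\xi\in V(F')$ orthogonal to the ranges of $M_1$ and $M_2$. Contracting by $\xi$ keeps $M_1,M_2$ in the dual cone.

By Claim \ref{C:pair} and Lemma \ref{L:two}, the ranges of distinct extreme rays meet only in $0$, and their sum is a union of leaves. Call a subspace \emph{saturated} if it is $0$ or a union of leaves. It follows that sums and intersections of saturated subspaces are saturated. A saturated subspace of dimension $p$ is a leaf.

\medskip
\underline{Step 8.} The leaves span $\RR^n$, and a leaf not contained in a saturated subspace meets it only in $0$. So we can choose leaves with $\RR^n=W_1\oplus\dots\oplus W_k$, and $k\geq3$. Choose extreme elements $M_i$ with ranges $W_i$, and coordinates in which the $W_i$ are mutually orthogonal and the $M_i$ are the orthogonal projections. For $i\neq j$, Claim \ref{C:pair} and Lemma \ref{L:two} give a $p$-dimensional space $\cd_{ij}$ of similarities $W_i\to W_j$. The leaves in $W_i+W_j$ are $W_j$ and the graphs $\Gamma(S)$, $S\in\cd_{ij}$.

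Let $i,j,l$ be distinct, $S\in\cd_{ij}$ and $T\in\cd_{jl}$. The subspace
$$(\Gamma(S)+\Gamma(T))\cap(W_i+W_l)=\{x-TSx|\,x\in W_i\}$$
is saturated and has dimension $p$, so it is a leaf. Hence
\begin{equation}\label{E:comp}
\cd_{jl}\,\cd_{ij}\subset\cd_{il}.
\end{equation}
Identify each $W_j$, $j\geq2$, with $W_1$ by an isometry from $\cd_{1j}$. Then $I\in\cd_{1j}$ and $I\in\cd_{j1}$, and (\ref{E:comp}) gives $I\in\cd_{ij}$ for all $i\neq j$. Taking $S=I$ or $T=I$ in (\ref{E:comp}) and comparing dimensions, we get $\cd_{jl}=\cd_{il}=\cd_{ij}$. Thus all these spaces equal one space $\cd$, which is closed under composition. It is an associative real algebra of dimension $p$ without zero divisors. By the Frobenius theorem, $\cd=\KK$ is $\RR$, $\CC$ or $\HH$.

Evaluation at a unit vector identifies $W_1$ with $\KK$ so that $\cd$ acts by left multiplication. The norm of $W_1$ is then multiplicative, so it is the standard norm. We have identified $\RR^n$ isometrically with $\KK^k$. If $v\in\KK^k$ and $v_i\neq0$, then
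$$v\KK=\bigcap_{j\neq i}\Big(\Gamma(v_jv_i^{-1})+\sum_{l\neq i,j}W_l\Big),\qquad v_jv_i^{-1}\in\cd_{ij}.$$
So $v\KK$ is a leaf. These lines cover $\KK^k$, hence they are all the leaves.

It remains to identify the metrics on the leaves. Let $M$ be extreme with range $W\neq W_1$. Any third leaf in $W_1+W$ is the graph of an isomorphism $S\colon W_1\to W$. By Lemma \ref{L:two} applied to $M_1$ and $M$, the matrix $SM_1S^T$ is proportional to $M$. The three leaves are $\KK$-lines, so $S$ is $\KK$-linear and is a similarity for the standard metric. Hence $M$ is a multiple of the orthogonal projection onto $W$.

Thus for all $r\geq2$ the extreme rays of $F^*$ are spanned by a standard system. Every element of $\cm$ is a sum of extreme elements and has rank $p$. Since distinct lines meet only in $0$, it is itself extreme. So $\cm$ is the standard system up to rescaling of its elements, and Theorem \ref{T:main} is proved. \qed

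\section{Octonionic operators in more than two variables.}\label{S:oct}
We use the following standard facts on the Albert algebra $\ca$; see \cite{fk,sv,baez}.

(A1) Each $X\in\ca$ equals $\sum_{i=1}^3\lambda_ic_i$ with orthogonal primitive idempotents $c_i$, and $\det X=\lambda_1\lambda_2\lambda_3$. Automorphisms preserve $\det$ and the trace form $\langle\cdot,\cdot\rangle$, and act transitively on primitive idempotents.

(A2) The following are equivalent: $X$ has rank at most one; $t\mapsto\det(Y+tX)$ is affine for all $Y$; this function is affine for one positive definite $Y$; the entries satisfy $x_{ab}x_{bc}=x_{bb}x_{ac}$ whenever $a\neq b\neq c$.

(A3) The rank one elements of $\ca_+$ form a $17$-dimensional manifold $\cx$ whose rays are the points of the projective plane $\OO P^2$. The lines of this plane are the $8$-spheres given by $\cx\cap c^\perp$, where $c$ is a primitive idempotent.

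(A4) For non-zero $v,w\in\OO^2$, the matrices $vv^*$ and $ww^*$ are proportional if and only if $v$ and $w$ lie in the same octonionic line.

\subsection{An operator on $\RR\oplus\OO^2$.}
By alternativity and (A2), $\xi\xi^*$ has rank at most one for $\xi\in\RR\oplus\OO^2$. Every $X\in\cx$ has this form. If $x_{11}>0$, take the first column of $X$ divided by $\sqrt{x_{11}}$; if $x_{11}=0$, take $\xi\in\OO^2$. Hence $Hess_0$ maps onto $\ca$, and $F_0=\{Hess_0\in\ca_+\}$ is a subequation. The polynomial $\det Hess_0$ is a non-zero null Lagrangian vanishing on $\pt F_0$. So Theorem \ref{T:oct}(1) follows from Theorem \ref{T:crit}.

A mixed determinant of $Hess_0$ with constant arguments from $\cx$ is obtained from this polynomial by applying derivatives $\pt_\xi$. Lemma \ref{L:ext} therefore applies to it. Since $\cx$ spans $\ca$, for all continuous compactly supported $B\colon\RR^{17}\to\RR$ and $A_j\colon\RR^{17}\to\ca$ the functional
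$$f\mapsto\int B(x)\det\big(Hess_0f(x)[i],A_1(x),\dots,A_{3-i}(x)\big)dx,\qquad1\leq i\leq3,$$
is a continuous valuation on $F_0$-psh functions. In particular it belongs to $VConv(\RR^{17})$.

\begin{remark}\label{R:sharp}
The extreme rays of $F_0^*$ are given by the forms $\xi\mapsto\langle\xi\xi^*,c\rangle$, with $c$ a primitive idempotent. Write $\xi=(t,v)$. For $c=E_{11}$ the form is $t^2$. For any other $c$ the lines $c^\perp$ and $E_{11}^\perp$ meet in one point. By (A4) the kernel of the form then meets $\{t=0\}$ in an octonionic line, and it is not contained in $\{t=0\}$. So the form has rank $8$. Thus $F_0$ is defined by a non-compact family of $8$-planes. It has degree $3$ on $\RR^{17}$, so it is not in the list of Theorem \ref{T:main}.

Taking a Schur complement with respect to $u_{tt}$ shows that $\det Hess_0u=0$ is an octonionic analogue of the geodesic equation for K\"ahler potentials (cf. \cite{semmes}).
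\end{remark}

\subsection{Non-existence on $\OO^m$.}
Suppose that the functional in Theorem \ref{T:oct}(2) is continuous. By Lemma \ref{L:null}, $D\circ Hess_\OO$ agrees with a null Lagrangian on positive definite matrices. This polynomial is constant along the kernel of the surjection $Hess_\OO$. So it comes from a polynomial $\tilde D$ on $\ch_m(\OO)$ which is affine in all directions $\xi\xi^*$, $\xi\in\OO^m$, and equals $x_{11}\cdots x_{mm}$ on real diagonal matrices.

Let $D_3$ be the cubic homogeneous part of $X\mapsto\tilde D(X\oplus I_{m-3})$ on $\ca$. It is non-zero, and affine in all directions $\xi\xi^*$, $\xi\in\OO^3$. These include all elements of $\cx$. In the notation of (A1), $D_3(\sum\lambda_ic_i)$ is thus a cubic form which is affine in each $\lambda_i$. So it is a multiple of $\lambda_1\lambda_2\lambda_3$, and $D_3$ vanishes wherever $\det$ does. By Lemma \ref{L:unique} applied to $F_0$, $D_3$ is a non-zero multiple of $\det$.

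By (A2), $\xi\xi^*$ then has rank at most one for every $\xi\in\OO^3$. Take $\xi=(i,j,l)$, where $i,j$ are quaternionic units and $l$ is a unit octonion orthogonal to $\HH$. Then $x_{12}x_{23}=(ij)(jl)=il$, while $x_{22}x_{13}=-il$. This contradicts (A2) and proves Theorem \ref{T:oct}(2).

\subsection{Seventeen variables is the maximum.}
We start with a lemma on the octonionic plane.

\begin{lemma}\label{L:lines}
Let $U$ be a real vector space with $9\leq\dim U<\infty$. Let $\beta\colon\RR^8\times U\to\OO^2$ be a bilinear map such that for every $\eta\neq0$ the map $\beta(\cdot,\eta)$ is an isomorphism onto an octonionic line $\ell(\eta)$. Then $\dim U=9$, and $\ell$ is constant on the non-zero vectors of some $8$-dimensional subspace.
\end{lemma}
\begin{proof}
For $\xi\neq0$ the space $\beta(\xi,U)$ has dimension at least $9$, so it meets every octonionic line non-trivially. Choose $\eta_1,\eta_2$ with $\ell(\eta_1)=\OO\oplus0$ and $\ell(\eta_2)=0\oplus\OO$. Identify $\RR^8$ with $\OO$ so that $\beta(\xi,\eta_1)=(\xi,0)$, and write $\beta(\xi,\eta_2)=(0,C\xi)$. Considering $\eta_1+\eta_2$, we see that $C$ belongs to the space $\cl_0$ of left multiplications of $\OO$.

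The space $\cl=C^{-1}\cl_0$ consists of similarities and contains $I$. Hence $\cl=\RR I\oplus\cj$, where $\cj$ is a $7$-dimensional space of skew matrices in which orthogonal elements anticommute.

For $\eta\in U$ write $\beta(\xi,\eta)=(S\xi,CT\xi)$. The hypothesis for $\eta+s\eta_1+t\eta_2$ gives $(T+t)(S+s)^{-1}\in\cl$ for all $t$ and all large $s$. Expanding in $1/s$, we get $S,T,TS\in\cl$. Let $J_1,J_2\in\cj$ be the skew parts of $S,T$. Then $J_2J_1\in\cl$.

We claim that $J_1,J_2$ are linearly dependent. Otherwise we may make them orthonormal, and then $J_3=J_2J_1$ is an invertible element of $\cj$. A non-zero $J\in\cj$ orthogonal to $J_1,J_2,J_3$ anticommutes with all three. But since it anticommutes with $J_1$ and $J_2$, it commutes with $J_3$. This is impossible.

The map $\eta\mapsto(S,T)$ is injective, and its image contains $(I,0)$ and $(0,I)$. So the pairs $(J_1,J_2)$ form a linear space of dimension $\dim U-2\geq7$ of tensors of rank at most one in $\RR^2\otimes\cj$. Any linear space of such tensors lies in some $\RR^2\otimes J$ or in some $(\alpha,\gamma)\otimes\cj$. Ours must therefore equal $(\alpha,\gamma)\otimes\cj$. Thus $\dim U=9$, and the image contains the pairs $(\alpha Z,\gamma Z)$, $Z\in\cl$. For $Z\neq0$ they all give the line $\{(\alpha x,\gamma Cx)|\,x\in\OO\}$.
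\end{proof}

We now prove Theorem \ref{T:oct}(3). Assume that $n\geq17$ and put $q(\xi)=H(\xi^2)$. By Lemma \ref{L:null} and (A2), $q$ maps $\RR^n\backslash\{0\}$ into $\cx$. For a primitive idempotent $c$, let $V_c$ be the kernel of the positive semi-definite form $\langle q(\cdot),c\rangle$, and let $m(c)$ be its codimension. Since $H(I)$ is positive definite, $m(c)\geq1$.

Fix $c$. After an automorphism we may take $c=E_{11}$ and write
$$q=\left[\begin{array}{cc}a&b^*\\ b&q'\end{array}\right],\qquad a\in\RR,\quad b\in\OO^2,\quad q'\in\ch_2(\OO).$$
By (A2) we have $bb^*=aq'$, so $b=0$ on $V_c=\ker a$. For $\eta\in V_c$ it follows that $a(\xi+\eta)=a(\xi)$ and $b(\xi+\eta)=b(\xi)+\beta(\xi,\eta)$ with $\beta$ bilinear. The terms quadratic in $\eta$ give
\begin{equation}\label{E:beta}
\beta(\xi,\eta)\beta(\xi,\eta)^*=a(\xi)\,q'(\eta).
\end{equation}
So $\beta$ is a bilinear map $(\RR^n/V_c)\times V_c\to\OO^2$ which is non-zero on non-zero arguments. By (A4), the octonionic line containing $\beta(\xi,\eta)$ depends only on $\eta$, and it determines the ray of $q(\eta)$.

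Suppose that $V_c\neq0$. Then $m(c)\leq8$, so $\dim V_c\geq9$. For $\xi\notin V_c$ the space $\beta(\xi,V_c)$ therefore meets every octonionic line non-trivially. By (\ref{E:beta}), $q(V_c)$ contains $\cx\cap c^\perp$. Some $V_c$ is non-zero, and any two lines of $\OO P^2$ meet. Hence all $V_c$ are non-zero, and $q$ maps $\RR^n\backslash\{0\}$ onto $\cx$.

By Sard's theorem the regular values of $q$ are dense in $\cx$. If $c^\perp$ contains a regular value, then $m(c)=8$, since $\cx\cap c^\perp$ has codimension $8$ in $\cx$. Lemma \ref{L:lines} now gives $\dim V_c=9$, so $n=17$. It also gives a point $x_1$ of the line $c^\perp$ and an $8$-dimensional subspace which $q$ maps into the ray $x_1$.

Repeat this with a line which passes through a regular value and avoids $x_1$. We obtain a second such point $x_2\neq x_1$. The two $8$-dimensional subspaces meet only in $0$. So if $c^\perp$ is the line through $x_1$ and $x_2$, then $\dim V_c=16$.

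Take this $c$ as $E_{11}$, and choose $\xi_0$ with $a(\xi_0)=1$. The map $\beta(\xi_0,\cdot)\colon V_c\to\OO^2$ is an isomorphism. Adding an element of $V_c$ to $\xi_0$, we may assume that $b(\xi_0)=0$. Use $t$ and $v=\beta(\xi_0,\eta)$ as coordinates of the vector $t\xi_0+\eta$. Then $a=t^2$ and $b=tv$, and $bb^*=aq'$ gives $q'=vv^*$. So $q(\xi)=\xi\xi^*$ for $\xi=(t,v)\in\RR\oplus\OO^2$. Since the matrices $\xi^2$ span $\ch_{17}(\RR)$, this means that $H(D^2f)=Hess_0f$. \qed

\begin{thebibliography}{99}
\bibitem{al-quat} S. Alesker, Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables. Bull. Sci. Math. 127 (2003).
\bibitem{al-val} S. Alesker, Valuations on convex sets, non-commutative determinants, and pluripotential theory. Adv. Math. 195 (2005).
\bibitem{al-oct} S. Alesker, Plurisubharmonic functions on the octonionic plane and $Spin(9)$-invariant valuations on convex sets. J. Geom. Anal. 18 (2008).
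\bibitem{alesker} S. Alesker, Valuations on convex functions and convex sets and Monge-Amp\`ere operators. arXiv:1703.08778.
\bibitem{alexandrov} A.D. Alexandrov, Dirichlet's problem for the equation $Det\|z_{ij}\|=\varphi$, I. Vestnik Leningrad. Univ. 13 (1958).
\bibitem{baez} J. Baez, The octonions. Bull. Amer. Math. Soc. 39 (2002).
\bibitem{bco} J.M. Ball, J.C. Currie, P.J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order. J. Funct. Anal. 41 (1981).
\bibitem{bc} A. Barlotti, J. Cofman, Finite Sperner spaces constructed from projective and affine spaces. Abh. Math. Sem. Univ. Hamburg 40 (1974).
\bibitem{bt} E. Bedford, B.A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation. Invent. Math. 37 (1976).
\bibitem{blocki} Z. B{\l}ocki, Equilibrium measure of a product subset of $\CC^n$. Proc. Amer. Math. Soc. 128 (2000).
\bibitem{cln} S.S. Chern, H. Levine, L. Nirenberg, Intrinsic norms on a complex manifold. In: Global Analysis, Univ. Tokyo Press, 1969.
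\bibitem{cosw} Y.-B. Choe, J. Oxley, A. Sokal, D. Wagner, Homogeneous multivariate polynomials with the half-plane property. Adv. Appl. Math. 32 (2004).
\bibitem{fk} J. Faraut, A. Kor\'anyi, Analysis on symmetric cones. Oxford Univ. Press, 1994.
\bibitem{hl-cal} F.R. Harvey, H.B. Lawson, An introduction to potential theory in calibrated geometry. Amer. J. Math. 131 (2009).
\bibitem{hl-geom} F.R. Harvey, H.B. Lawson, Geometric plurisubharmonicity and convexity: an introduction. Adv. Math. 230 (2012).
\bibitem{hl-lag} F.R. Harvey, H.B. Lawson, Lagrangian potential theory and a Lagrangian equation of Monge-Amp\`ere type. Surveys in Differential Geometry, vol. 22.
\bibitem{kn-ma} J. Knoerr, Monge-Amp\`ere operators and valuations. arXiv:2303.16000.
\bibitem{kn-pws} J. Knoerr, A Paley-Wiener-Schwartz theorem for smooth valuations on convex functions. arXiv:2505.22464.
\bibitem{semmes} S. Semmes, Complex Monge-Amp\`ere and symplectic manifolds. Amer. J. Math. 114 (1992).
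\bibitem{shapiro} D.B. Shapiro, Compositions of quadratic forms. De Gruyter, 2000.
\bibitem{sv} T.A. Springer, F.D. Veldkamp, Octonions, Jordan algebras and exceptional groups. Springer, 2000.
\bibitem{tw} N.S. Trudinger, X.-J. Wang, Hessian measures I. Topol. Methods Nonlinear Anal. 10 (1997).
\bibitem{yiu} P. Yiu, Quadratic forms between spheres and the non-existence of sums of squares formulae. Math. Proc. Cambridge Philos. Soc. 100 (1986).
\end{thebibliography}

\end{document}
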